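# Branch cuts and natural boundaries for pruned intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical zeta function of an analytic intermittent map with complete symbolic dynamics continues beyond the unit circle, with a branch cut starting at $z=1$. We determine what happens when the last branch of the map is incomplete, so that orbits are pruned. The continuation exists if and only if the orbit of the right endpoint escapes or has positive lower Lyapunov exponent. Otherwise the unit circle is a natural boundary. For the Pomeau–Manneville maps $x+cx^{1+s}\bmod 1$ and almost every $c$, there is a branch cut when $s<1$ and a natural boundary when $s\ge1$. The power laws usually derived from the cut hold in both cases, and we obtain them with their amplitudes.

## 1. Introduction

An intermittent system spends long stretches near a marginally stable state and leaves it in short chaotic bursts [1]. The standard model is an interval map that behaves like $x+cx^{1+s}$ near the fixed point $0$ and expands elsewhere. Periodic orbit theory describes such a map through the cycle sums, the dynamical zeta function and the spectral determinant,

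$$
\Gamma_n=\sum_{f^n(x)=x}\frac1{(f^n)'(x)},\qquad
\frac1{\zeta(z)}=\prod_p\Big(1-\frac{z^{n_p}}{\Lambda_p}\Big),\qquad
d(z)=\prod_p\prod_{j\ge1}\Big(1-\frac{z^{n_p}}{\Lambda_p^{j}}\Big).
$$

Here $p$ runs over prime cycles, with periods $n_p$ and multipliers $\Lambda_p$. The marginal fixed point is omitted.

Artuso, Cvitanović and Tanner [2] showed for a piecewise linear map, and argued for smooth maps, that marginal stability produces a branch cut along $[1,\infty)$. From this cut they derived the escape law $n^{-1/s}$. For analytic maps, continuation to the slit plane is a theorem of Rugh [3]. Both works assume that every branch is onto, which is an exceptional property. In the Pomeau–Manneville family

$$
f_c(x)=x+cx^{1+s}\pmod 1,\qquad c>0, \tag{1.1}
$$

it holds only for integer $c$.

We remove this assumption on the last branch. Our maps satisfy the following conditions.

* **(H1)** $f$ is defined on intervals $\mathcal M_i=(l_i,r_i]$, where $0=l_0<r_0\le l_1<\dots\le l_N<r_N=1$ and $N\ge1$. The gaps between them, if any, form the *hole*. The branch $f_i=f|_{\mathcal M_i}$ increases onto $(0,1]$ for $i<N$, and onto $(0,v]$ for $i=N$, with arbitrary $v\le1$.
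* **(H2)** $f_i$ is real-analytic with $f_i'>1$ on $[l_i,r_i]\setminus\{0\}$.
* **(H3)** Near $0$, $f_0(x)=x\varphi(x^s)$, where $s>0$ and $\varphi(y)=1+cy+\cdots$ is analytic with $c>0$.

Put $Y=(r_0,1]$ and

$$
\lambda=\liminf_{n\to\infty}\frac1n\log (f^n)'(1),
$$

with $\lambda=\infty$ if the orbit of $1$ falls into the hole. We shall see that $\lambda=0$ exactly when this orbit survives and visits $Y$ with lower frequency zero.

**Theorem 1.**
(a) *If $\lambda>0$, then $d$ extends holomorphically and $\zeta$ meromorphically to $\{|z|<e^\lambda\}\setminus[1,\infty)$. The cut cannot be removed: neither function has a single-valued meromorphic extension to a punctured neighbourhood of $1$.*

(b) *If $\lambda=0$, then neither $d$ nor $\zeta$ extends meromorphically across any arc of the unit circle.*

**Theorem 2.** *In the family (1.1), case (a) holds for Lebesgue almost every $c$ if $s<1$, and case (b) holds for almost every $c$ if $s\ge1$. For every $s>0$, case (b) holds for a residual set of $c$.*

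In case (b) there is no cut around which to deform a contour, but the power laws persist. Let $\psi$ be the limit, as $m\to\infty$, of the derivatives $(f_0^{-m})'$ normalized to probability densities on $Y$. Let $S_n$ be the probability that a point drawn from $\psi$ survives $n$ iterations.

**Theorem 3.** *For every map satisfying (H1)–(H3):*

(a) *if there is a hole, then $S_n\sim A\,n^{-1/s}$ with $A>0$, and $\Gamma_n/S_n\to1/s$;*

(b) *if there is no hole and $s\ge1$, then $\Gamma_n\to1/s$;*

(c) *if there is no hole and $s<1$, then $1-\Gamma_n\sim A'n^{1-1/s}$ with $A'>0$.*

The amplitudes are given in (3.8) and (3.9). The limit $1/s$ was found in [2] for the piecewise linear map and left there as an anomaly. Theorem 3 shows that it is universal in this class. It is the same factor that relates cycles to survival when there is a hole.

Section 2 recalls earlier work and constructs an induced map for pruned dynamics. Section 3 treats the branch cut and the power laws. The central argument is in Section 4, where we prove the existence of the natural boundary. Section 5 deals with typical parameters.

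## 2. Perron–Frobenius operators and pruning

### 2.1 Earlier work

Inducing was applied to the spectra and zeta functions of intermittent maps by Prellberg and Slawny [4], Rugh [3] and Isola [5]. Bonanno and Castorrini [6] treat finite smoothness. These continuation results concern complete branches. The theorem of Baladi and Keller [7] needs no Markov partition, but in the presence of a marginal fixed point it does not reach beyond the unit disc.

Pruning is known to create natural boundaries when the coefficients of the zeta function, after rescaling, take finitely many values. This covers the $\beta$-transformation [8], and tent maps and topological zeta functions of unimodal maps [9]. Dahlqvist [9] suggested that the phenomenon persists for nonlinear weights. A natural boundary for susceptibility functions is proved in [10].

Our proof of Theorem 1(b) adapts the idea of right limits of power series, due to Agmon [11] and Breuer and Simon [12]. The new difficulty is that $d$ is a nonlinear function of an operator-valued gap series, whose coefficients are themselves singular at $z=1$.

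Survival probabilities of open intermittent maps are studied in [13, 14] and the references there. Theorem 3 concerns their relation to cycle sums. Its proof uses the operator renewal sequences of Sarig [15] and Gouëzel [16].

### 2.2 The induced map of a pruned map

Throughout, $\beta=1/s$, $C$ denotes a constant that may change from line to line, and $\asymp$ means equality up to such constants. Let $F_i=f_i^{-1}$ and $q_m=F_0^m(1)$.

In the variable $x^s$, the map $F_0$ is a simple parabolic germ. The theory of Fatou coordinates ([3, Lemma 2.1 and its proof], [17]) gives a function $\Psi$, holomorphic in a right half-plane, with $F_0(\Psi(u))=\Psi(u+1)$ for real $u$ and

$$
\Psi(u)\sim(scu)^{-\beta},\qquad \Psi'(u)\sim-\kappa u^{-1-\beta},\qquad \kappa=\beta(sc)^{-\beta}, \tag{2.1}
$$

uniformly as $u\to\infty$. Hence, for all large $m$,

$$
F_0^m(x)=\Psi(\Phi(x)+m), \tag{2.2}
$$

where $\Phi$ is holomorphic near $\bar Y$ and $\Phi'<0$ on $\bar Y$. Since $r_0=F_0(1)$, we have $\Phi(r_0)-\Phi(1)=1$. Thus $\psi=-\Phi'$.

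The first return map $f_Y$ to $Y$ has cells

$$
Z_{i,m}=\{y\in\mathcal M_i: f(y)\in(q_{m+1},q_m]\},\qquad i\ge1,\ m\ge0,
$$

with return times $m+1$ and inverse branches $H_{i,m}=F_i\circ F_0^m$. Every nonempty cell not containing $1$ is mapped onto $Y$. There are $\rho>0$ and $\vartheta<1$ such that each $H_{i,m}$ is holomorphic on the complex $\rho$-neighbourhood of its real domain in $\bar Y$, and satisfies there

$$
|H_{i,m}'|\le\vartheta,\qquad |H_{i,m}'|\asymp(m+1)^{-1-\beta},\qquad |H_{i,m}''/H_{i,m}'|\le C. \tag{2.3}
$$

For large $m$ this follows from (2.1), (2.2) and Cauchy's estimate. For the remaining branches it follows from (H2) and compactness. As usual, (2.3) gives uniformly bounded distortion for all compositions.

Let $0=n_0<n_1<\cdots$ be the times at which the orbit of $1$ is in $Y$, and put

$$
y_k=f^{n_k}(1),\qquad \tau_k=n_{k+1}-n_k,\qquad \nu_k=n_k+1,\qquad b_k=1/(f^{n_k})'(1).
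$$

These sequences stop if $y_k$ is in the hole. If $y_k\in\mathcal M_i$, then $H_{i,\tau_k-1}$ maps $(r_0,y_{k+1}]$ onto $Z_{i,\tau_k-1}\cap(r_0,y_k]$. Define $P_0=\mathrm{id}$ and $P_{k+1}=P_k\circ H_{i,\tau_k-1}$. Then $P_k(y_k)=1$, and on the $\rho$-neighbourhood of $[r_0,y_k]$

$$
|P_k'|\asymp b_k,\qquad |P_k-1|\le Cb_k. \tag{2.4}
$$

Also,

$$
b_{k+1}\le\vartheta b_k,\qquad b_{k+1}\asymp b_k\tau_k^{-1-\beta}. \tag{2.5}
$$

Suppose the orbit survives. For $n_k<n\le n_{k+1}$ we have $(f^n)'(1)\ge1/b_k\ge n_{k+1}^{-1-\beta}/(Cb_{k+1})$. Therefore $\lambda=\liminf n_k^{-1}\log(1/b_k)$. By (2.5) and concavity of the logarithm,

$$
k\log(1/\vartheta)\le\log(1/b_k)\le k\big(C+(1+\beta)\log(n_k/k)\big).
$$

This gives the combinatorial criterion

$$
\lambda=0\iff\limsup_{k\to\infty} n_k/k=\infty. \tag{2.6}
$$

We now induce a second time, following the tower construction for $\beta$-shifts [18]. Consider the *pairs* $(k,i)$ with $i\ge1$ and $l_i<y_k$. Put $m_{k,i}=0$ if $r_i<y_k$, and $m_{k,i}=\tau_k$ if $y_k\in\mathcal M_i$. The cells lying strictly to the left of $y_k$ are exactly the $Z_{i,m}$ with $m\ge m_{k,i}$.

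A *letter* is a triple $e=(k,i,m)$ with $m\ge m_{k,i}$. Its map and its length are

$$
G_e=P_k\circ H_{i,m}:\bar Y\to Y,\qquad |e|=n_k+m+1 .
$$

The interval $G_e(Y)$ consists of points that follow the orbit of $1$ for $k$ returns and then fall into the cell $Z_{i,m}$. These intervals and the sets $P_k(\text{hole}\cap(r_0,y_k])$ partition $Y$, apart from at most the point $1$. The induced map $\hat f$, equal to $f^{|e|}$ on $G_e(Y)$, has complete branches. Note that $(0,N,m)$ is a letter for every large $m$.

**Lemma 1.** *The cycles of $\hat f$ correspond bijectively to the cycles of $f$ not containing $1$, with the same total length and multiplier.*

*Proof.* Consider states $(y,k)$ with $r_0<y\le y_k$, and call $y_k$ the ceiling. If $y$ lies in a cell $Z$, the state moves to $(f_Yy,k+1)$ when $y_k\in Z$. Otherwise it is reset to $(f_Yy,0)$, whose ceiling is $1$. The first return map to level $0$ is $\hat f$, and every periodic state is reset at some time.

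Compare two states over the same point. Cells are intervals and branches increase, so the order of the two ceilings is preserved. When the lower state is reset, both are reset and they merge. Hence two periodic states over the same point coincide.

Every cycle of $f$ meets $Y$. If it avoids $1$, each of its points in $Y$, started at level $0$, is reset after finitely many steps. A lift therefore visits finitely many states and becomes periodic. By uniqueness, the periodic lift covers the cycle exactly once. A state over the point $1$ is never reset, so a cycle through $1$ has no periodic lift. ∎

### 2.3 Spectral determinants

Let $\Omega$ and $\Omega'$ be the complex neighbourhoods of $\bar Y$ of radii $\rho$ and $\vartheta\rho$. Let $\mathcal H$ be the Hilbert space of square integrable holomorphic functions on $\Omega$.

Suppose $g$ is bounded and holomorphic on $\Omega$ and $G:\Omega\to\Omega'$ is holomorphic. Then $\mathcal L_{g,G}\phi=g\cdot\phi\circ G$ is trace class, with $\|\mathcal L_{g,G}\|_1\le C\sup|g|$. Its trace is $g(x_*)/(1-G'(x_*))$, where $x_*$ is the fixed point of $G$ [19].

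For $a\in\bar Y$, write $(g\otimes\delta_a)\phi=\phi(a)g$. Then

$$
\|\mathcal L_{g,G}-g\otimes\delta_a\|_1\le C\sup|g|\,\sup|G-a|. \tag{2.7}
$$

If $\sup|G-a|\le\rho/4$, this follows by expanding $\phi$ in its Taylor series at $a$. Otherwise it follows from the previous bound.

For $\sigma=1,2$ and $|z|\le1$, define

$$
\hat{\mathcal L}_\sigma(z)=\sum_e z^{|e|}\mathcal L_{(G_e')^\sigma,G_e},\qquad d_\sigma(z)=\det(1-\hat{\mathcal L}_\sigma(z)).
$$

The series converges absolutely in trace norm. The trace formula and Lemma 1 give

$$
d=d_1,\qquad 1/\zeta=d_1/d_2, \tag{2.8}
$$

unless $1$ is periodic. In that case $\lambda>0$, and the right sides acquire entire factors with no zeros in the closed unit disc. These factors affect none of our assertions, and we omit them.

## 3. Periodic orbit expansions for pruned maps

### 3.1 A piecewise linear illustration

This subsection is only motivation. Take a two-branch piecewise linear map of Gaspard–Wang type [20], with no hole and a shortened right branch. The slopes $p_m=H'_{1,m}$ are constant, so all curvature corrections cancel:

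$$
1/\zeta(z)=1-\sum_k b_kz^{n_k+1}\sum_{m\ge\tau_k}p_mz^m .
$$

Each inner sum has the cut found in [2]. The $k$th term begins at the power $z^{\nu_{k+1}}$, with a coefficient comparable to $b_{k+1}$. Away from the cut, the outer sum therefore resembles a gap series with radius of convergence $e^\lambda$.

When $\lambda=0$ the gaps are unbounded, and Fabry's gap theorem suggests a natural boundary. For a nonlinear map, curvature terms fill the gaps, and they are only subexponentially small. Section 4 deals with this difficulty.

### 3.2 Branch cuts

Write $\mathbb S=\mathbb C\setminus[1,\infty)$. Let $\Theta$ be a Banach space valued function, holomorphic on $\operatorname{Re}u\ge-\frac12$ and $O(|u|^{-1-\beta})$ at infinity. The residue theorem gives Lindelöf's formula [21]: for $-1<z<0$,

$$
\sum_{j\ge0}z^j\Theta(j)=\frac12\int_{\mathbb R}\frac{(-z)^{-1/2+it}}{\cosh\pi t}\,\Theta(-\tfrac12+it)\,dt. \tag{3.1}
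$$

The integral is holomorphic off $[0,\infty)$, so the series continues to $\mathbb S$. On a compact set $K\subset\mathbb S$, the continuation is bounded by $C_K\sup\|\Theta\|$.

Since $|(-z)^{it}|\le e^{\pi|t|}$, the continuation is also bounded by $|z|^{-1/2}\int\|\Theta(-\frac12+it)\|\,dt$. By dominated convergence it has limits as $z\to1$ from the upper and from the lower half-plane. Both limits equal $\sum\Theta(j)$, as one sees by approaching from inside the unit disc.

**Lemma 2.** *We have $\hat{\mathcal L}_\sigma(z)=\sum_k z^{\nu_k}A_{\sigma,k}(z)$ and $A_{1,k}(z)=g_k(z)\otimes\delta_1+B_k(z)$. The functions $A_{\sigma,k}$, $g_k$, $B_k$ are holomorphic on $\mathbb S$, and on each compact $K\subset\mathbb S$*

$$
\|g_k\|\le C_Kb_k,\qquad \|B_k\|_1+\|A_{2,k}\|_1\le C_Kb_k\vartheta^k. \tag{3.2}
$$

*For $k\ge1$ we have $\langle\delta_1,g_k(0)\rangle\ge b_k/C$. Finally, $A_{\sigma,k}$ has a limit as $z\to1$ in $\mathbb S$, and $\|A_{\sigma,k}\|_1\le C\nu_kb_k$ near that point.*

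*Proof.* The shortest letter of a pair $(k,i)$ has length $\nu_{k'}$, where $k'=k$ if $r_i<y_k$, and $k'=k+1$ if $y_k\in\mathcal M_i$. Assign all letters of the pair to the block $A_{\sigma,k'}$. A block contains at most $N$ pairs, and at least one if $k'\ge1$.

By (2.3)–(2.5), the shortest letter has $G_e'\asymp b_{k'}$ on $\bar Y$. Split each operator by (2.7) with $a=1$. This defines $g_{k'}$ and $B_{k'}$ in the unit disc and proves the lower bound at $z=0$.

For a large integer $m_1$, independent of the pair, consider the maps

$$
G_u=P_k\circ F_i\circ\Psi(\Phi+u),\qquad\operatorname{Re}u\ge m_1-\tfrac12 .
$$

They send $\Omega$ into $\Omega'$ and interpolate the maps $G_{(k,i,m)}$. They satisfy

$$
|G_u'|\le Cb_k|u|^{-1-\beta},\qquad |G_u-1|\le Cb_k\le C\vartheta^{k'}.
$$

Put $m_*=\max(m_1,m_{k,i})$. Separate the at most $m_1$ letters with $m<m_*$, and apply (3.1) to the rest with $u=m_*+j$. Since $b_km_*^{-1-\beta}\asymp b_{k'}$, the supremum bound and (2.7) give (3.2). The integral bound loses a factor $m_*\le C\nu_{k'}$ and gives the last assertion. ∎

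If $\lambda>0$, the block series converges locally uniformly in $\{|z|<e^\lambda\}\cap\mathbb S$. By (2.8), this proves the continuation in Theorem 1(a). It also shows that $d_1$ and $d_2$ have finite limits as $z\to1$ in $\mathbb S$. We show in Section 3.4 that the cut cannot be removed.

### 3.3 Escape and the sum rule

We now prove Theorem 3, with no assumption on $\lambda$. Write

$$
\hat{\mathcal L}_1(z)=\sum_n z^nR_n,\qquad (1-\hat{\mathcal L}_1(z))^{-1}=\sum_n z^nT_n .
$$

Let $u_n$ be the sum of $|G_{e_1}\circ\dots\circ G_{e_p}(Y)|$ over all words of total length $n$, with $u_0=|Y|$. Bounded distortion gives $\|T_n\|\le Cu_n$. It also gives $T_n\phi\asymp u_n$ on $\bar Y$ for any fixed $\phi\in\mathcal H$ that is positive on $\bar Y$.

Among $\tau_0,\dots,\tau_{k-1}$, one is at least $n_k/k$. So (2.5) gives $b_kn_k^{1+\beta}\le Ck^{1+\beta}\vartheta^k$, and therefore

$$
\sum_kb_k\nu_k^{1+\beta}<\infty. \tag{3.3}
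$$

A pair $(k,i)$ contributes at most one letter to $R_n$. Its trace norm is at most $Cb_k(n-n_k)^{-1-\beta}\le Cb_k\nu_k^{1+\beta}n^{-1-\beta}$. By (2.1), (2.2), (2.7) and dominated convergence,

$$
n^{1+\beta}R_n\to\kappa\,\psi\otimes\ell\quad\text{in trace norm},\qquad
\ell=\sum_{(k,i)}P_k'(l_i)F_i'(0)\,\delta_{P_k(l_i)}. \tag{3.4}
$$

Here $\ell$ is a nonzero finite positive measure on $\bar Y$.

Define $t_n$ by $-zd_1'/d_1=\sum t_nz^n$. Then

$$
t_n=\sum_{j=1}^n j\operatorname{tr}(R_jT_{n-j}). \tag{3.5}
$$

This is also the sum of $1/(\Lambda-1)$ over the fixed points of $f^n$, with $\Lambda=(f^n)'(x)$, omitting any cycle through $1$. The argument for (3.3) gives $\Lambda\ge n^{1+\beta}/C$. Hence

$$
\Gamma_n=t_n\big(1+O(n^{-1-\beta})\big)+O(e^{-n/C}),
$$

and it suffices to study $t_n$.

Let $Y_j$ be the set of points of $Y$ that survive $j$ iterations and lie in no $G_e(Y)$ with $|e|\le j$. Decomposing an orbit at its last return under $\hat f$ gives

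$$
S_n=\sum_{j=0}^n\int_{Y_j}T_{n-j}\psi .
$$

The set $Y_j$ consists of the $G_e(Y)$ with $|e|>j$, together with points that follow the orbit of $1$ until a time $n_k\ge j$ and then escape. By (3.3), the latter have measure $O(j^{-1-\beta})$. Thus $|Y_j|\asymp(1+j)^{-\beta}$, and (3.4) with $\int_Y\psi=1$ gives

$$
\int_{Y_j}\phi=s\kappa\,j^{-\beta}\big(\langle\ell,\phi\rangle+o(1)\|\phi\|\big). \tag{3.6}
$$

On the other hand, (3.4) gives $j\operatorname{tr}(R_jT_m)=\kappa j^{-\beta}(\langle\ell,T_m\psi\rangle+o(1)u_m)$ as $j\to\infty$, uniformly in $m$. Comparing term by term, we find

$$
S_n\asymp\sum_{j=0}^n\frac{u_{n-j}}{(1+j)^\beta},\qquad
\Big|t_n-\frac{S_n}{s}\Big|\le\sum_{j=0}^n\varepsilon_j\frac{u_{n-j}}{(1+j)^\beta},\qquad\varepsilon_j\to0. \tag{3.7}
$$

So $t_n/S_n\to1/s$ whenever $u_{n-j}/S_n\to0$ for each fixed $j$.

*Maps with a hole.* By bounded distortion, the intervals of all $p$-letter words have total measure at most $\gamma^p$, for some $\gamma<1$. A $p$-letter word of length $n$ contains a letter of length at least $n/p$. Fix its position and the other letters, and use (3.4). This gives

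$$
u_n\le C\sum_p p\,(n/p)^{-1-\beta}\gamma^{p-1}\le Cn^{-1-\beta}.
$$

Since $S_n\ge n^{-\beta}/C$ by (3.7), the ratio $t_n/S_n$ tends to $1/s$.

In the sum for $S_n$, the terms with $j<n/2$ contribute $o(n^{-\beta})$. Applying (3.6) and dominated convergence to the others gives $S_n\sim An^{-\beta}$, with

$$
A=s\kappa\,\big\langle\ell,(1-\hat{\mathcal L}_1(1))^{-1}\psi\big\rangle>0. \tag{3.8}
$$

This proves part (a).

*Maps without a hole.* Now $S_n=1$, and $\hat{\mathcal L}_1(1)$ preserves $\int_Y$. By bounded distortion and Montel's theorem, the Cesàro averages of $\hat{\mathcal L}_1(1)^n1$ have a limit point. After normalization this is a fixed function $h\in\mathcal H$, positive on $\bar Y$, with $\int_Yh=1$. The numbers

$$
\pi_e(y)=G_e'(y)h(G_ey)/h(y)\asymp|G_e(Y)|
$$

have sum $1$.

Suppose $\hat{\mathcal L}_1(z)\phi=\phi$ with $|z|\le1$ and $\phi\ne0$. Let $y\in\bar Y$ maximize $|\phi/h|$. Then $z^{|e|}(\phi/h)(G_ey)=(\phi/h)(y)$ for every letter $e$. Along the letters $(0,N,m)$ we have $G_ey\to l_N$. So $z^m$ has a nonzero limit, and $z=1$. By the identity theorem, $\phi/h$ is constant.

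Invariance of $\int_Y$ excludes a Jordan block. Thus $1$ is an algebraically simple eigenvalue of $\hat{\mathcal L}_1(1)$, with projection $\Pi=h\otimes\int_Y$. Moreover $1-\hat{\mathcal L}_1(z)$ is invertible at all other points of the closed unit disc.

Let $s\ge1$. We show that $u_n\to0$ by the Erdős–Feller–Pollard argument. The functions $w_n=T_nh/h\asymp u_n$ are uniformly bounded on $\bar Y$, by (3.7). With $w_n=0$ for $n<0$, they satisfy

$$
w_n(y)=\sum_e\pi_e(y)\,w_{n-|e|}(G_ey),\qquad n\ge1.
$$

Put $\bar w=\limsup_n\max w_n$, and choose times $n\to\infty$ and points $y$ along which $w_n(y)\to\bar w$. The averaging identity forces $w_{n-|e|}(G_ey)\to\bar w$ for each letter $e$. There are letters of every large length. So along these times, $\liminf u_{n-j}\ge\bar w/C$ for all large $j$. Since $\sum(1+j)^{-\beta}$ diverges, (3.7) forces $\bar w=0$. This proves part (b).

Let $s<1$, and put

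$$
p_j=\int_YR_jh\sim Lj^{-1-\beta},\qquad L=\kappa\langle\ell,h\rangle,\qquad \bar\tau=\sum_j jp_j.
$$

We use Gouëzel's renewal theorem [16, Theorem 1.1]. It assumes the simplicity and invertibility just proved, that $\bar\tau\ne0$, and that $\sum_{j>n}\|R_j\|=O(n^{-\beta})$ with $\beta>1$. Its conclusion is

$$
T_n=\Big(\frac1{\bar\tau}+\frac1{\bar\tau^2}\sum_{k>n}\sum_{j>k}p_j\Big)\Pi+o(n^{1-\beta}).
$$

Insert this into (3.5). The constant term gives $\bar\tau^{-1}\sum_{j\le n}jp_j$. In the remaining terms, the range $j\ge n/2$ contributes $o(n^{1-\beta})$, and dominated convergence applies to the rest. We obtain

$$
t_n=1-\frac L{\bar\tau}\Big(\frac1{\beta-1}-\frac1{\beta(\beta-1)}+o(1)\Big)n^{1-\beta}.
$$

This proves part (c), with

$$
A'=s\kappa\langle\ell,h\rangle/\bar\tau. \tag{3.9}
$$

### 3.4 The cut cannot be removed

Let $j=\lceil\beta\rceil$ and let $z\uparrow1$. By (3.4), the derivatives of $\hat{\mathcal L}_1$ of order less than $j$ stay bounded. The $j$th derivative equals $\omega(z)(\psi\otimes\ell+o(1))$, where $\omega(z)\to\infty$. Hence

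$$
d_1^{(j)}(z)=\omega(z)(D+o(1)),
$$

where $D$ is the derivative of $X\mapsto\det(1-X)$ at $\hat{\mathcal L}_1(1)$ in the direction $\psi\otimes\ell$.

With a hole, $D=-d_1(1)\langle\ell,(1-\hat{\mathcal L}_1(1))^{-1}\psi\rangle$. Without a hole, $D=-\langle\ell,h\rangle\prod(1-\mu)$, where the product runs over the eigenvalues $\mu\ne1$ of $\hat{\mathcal L}_1(1)$. In both cases $D\ne0$, so $d_1$ is not holomorphic at $1$.

The coefficients of $\hat{\mathcal L}_2$ are $O(n^{-2-2\beta})$, so $d_2$ has $j$ bounded derivatives on $[0,1)$. The coefficients of $\log d_2$ are $O(n^{-2-\beta}t_n)$, so $d_2(1)\ne0$. By (2.8), $1/\zeta$ is not holomorphic at $1$ either.

When $\lambda>0$, both $d$ and $1/\zeta$ are bounded near $1$ in $\mathbb S$. A single-valued meromorphic extension to a punctured disc would therefore have a removable singularity at $1$, which we have just excluded. This completes the proof of Theorem 1(a).

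## 4. Natural boundaries

Assume $\lambda=0$, and suppose that $d$ or $\zeta$ extends meromorphically across an arc. By (2.8), there are a point $z_0\ne1$ on the unit circle and functions $\alpha_0,\alpha_1$, holomorphic near $z_0$, such that

$$
d_1=\alpha_0+\alpha_1d_2 \tag{4.1}
$$

near $z_0$ inside the disc. We shall derive a contradiction.

### 4.1 Curvature contributions

For a trace class operator $B$ and $g\in\mathcal H$, write

$$
\det(1-B-g\otimes\delta_1)=\det(1-B)-\langle U(B),g\rangle .
$$

The functional $U(B)$ equals $\det(1-B)\,\delta_1\circ(1-B)^{-1}$ when the inverse exists. In particular, $U(0)=\delta_1$.

Both $\det(1-B)$ and $U(B)$ are entire in $B$. They are bounded on bounded sets, because $|\det(1-B)|\le e^{\|B\|_1}$. By Cauchy's inequalities and polarization, their multilinear Taylor coefficients $\Xi_p$ satisfy $\sum_p\|\Xi_p\|R^p<\infty$ for every $R$.

Substitute the block series of Lemma 2. Collect terms according to the total exponent $n=\nu_{k_1}+\dots+\nu_{k_p}$, keeping the $z$-dependence of the blocks in the coefficients. Then (4.1) becomes

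$$
\sum_{n,k}z^{n+\nu_k}\langle U_n(z),g_k(z)\rangle=\sum_nz^nE_n(z)-\alpha_0(z). \tag{4.2}
$$

The $U_n$ are holomorphic on $\mathbb S$, and $U_0=\delta_1$. The $E_n$ come from $\det(1-\sum z^{\nu_k}B_k)-\alpha_1d_2$ and are holomorphic near $z_0$.

Call a positive sequence $W$ *admissible* if

$$
W(0)=1,\qquad W(n+n')\le W(n)W(n'),\qquad b_kW(\nu_k)\le2\ \text{ for all }k.
$$

The constant sequence $1$ is admissible. For admissible $W$, (3.2) gives $W(\nu_k)(\|B_k\|_1+\|A_{2,k}\|_1)\le2C_K\vartheta^k$. Hence, on a compact set $K$ in the respective domain,

$$
W(n)\|U_n\|_K\le\mu_n,\qquad W(n)\|E_n\|_K\le\mu_n,\qquad\sum_n\mu_n<\infty. \tag{4.3}
$$

Here $\|\cdot\|_K$ is the supremum norm, and $\mu_n$ depends on $K$ but not on $W$. Indeed, up to a constant factor one can take

$$
\mu_n=\sum_p\|\Xi_p\|\sum_{\nu_{k_1}+\dots+\nu_{k_p}=n}\ \prod_{i=1}^p2C_K\vartheta^{k_i},
$$

added over the two Taylor series. Taking $W=1$ shows that (4.2) converges uniformly up to an arc around $z_0$, and so holds on that arc.

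Thus a weight that keeps the leading terms bounded keeps all the curvature terms uniformly summable.

### 4.2 A Gaussian resummation

Let $Q_r=\{w:|\operatorname{Re}w|\le r,\ |\operatorname{Im}w|\le r\}$. Choose $r$ so small that $K=\{z_0e^w:w\in Q_{3r}\}$ lies in $\mathbb S$ and in the domain of $\alpha_0$ and $\alpha_1$. For $0<\eta<\epsilon\le r/8$, define

$$
W(n)=e^{\epsilon n-\eta n^2},\qquad
\mathcal J_n(\xi)=\frac1{i\sqrt{4\pi\eta}}\int_{-ir}^{ir}\xi(w)\,e^{nw+(w-\epsilon)^2/4\eta}\,dw .
$$

**Lemma 3.** *Let $\xi$ be holomorphic on $Q_r$. As $\epsilon\to0$,*

$$
|\mathcal J_n(\xi)|\le(W(n)+o(1))\sup_{Q_r}|\xi|,
$$

*uniformly in $n\ge0$, $\eta$ and $\xi$. If also $\eta n\to0$ and $\xi$ stays bounded, then $\mathcal J_n(\xi)=W(n)(\xi(0)+o(1))+o(1)$.*

*Proof.* For $w=x+iy$, the exponential has modulus $e^{p(x)-y^2/4\eta}$, where $p(x)=nx+(x-\epsilon)^2/4\eta$. The convex function $p$ has its minimum $\log W(n)$ at $x_*=\epsilon-2\eta n$.

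Move the path to the line $\operatorname{Re}w=x_1$, where $x_1=\max(x_*,\epsilon-r/2)$. Between $0$ and $x_1$ we have $p\le p(0)$. So the horizontal sides contribute $O(\eta^{-1/2}e^{(\epsilon^2-r^2)/4\eta})\sup|\xi|$.

If $x_1=x_*$, the vertical side contributes

$$
W(n)\int_{-r}^r\xi(x_*+iy)\,\frac{e^{-y^2/4\eta}}{\sqrt{4\pi\eta}}\,dy,
$$

which gives both assertions. Otherwise $n>r/4\eta$, so $p(x_1)\le-r^2/32\eta$ and the vertical side is negligible. ∎

We now tune the weight. Fix $\epsilon$ and consider $\max_kb_kW(\nu_k)$ as a continuous function of $\eta$. It is at most $1$ at $\eta=\epsilon$. It tends to infinity as $\eta\to0$, because $\lambda=0$.

Choose $\eta$ so that the maximum equals $2$. Then $W$ is admissible. Let $k_*$ attain the maximum, and put $m=\nu_{k_*}$.

Since $W(m)\ge2$, we have $\epsilon m\ge\log2$ and $\eta m\le\epsilon$. Thus, as $\epsilon\to0$,

$$
m\to\infty,\qquad\eta m\to0,\qquad b_{k_*}W(m+j)\to2\quad\text{for each fixed }j. \tag{4.4}
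$$

Maximality and (2.5) also give

$$
\frac1\vartheta\le\frac{b_{k_*-1}}{b_{k_*}}\le\frac{W(\nu_{k_*})}{W(\nu_{k_*-1})}\le e^{\epsilon\tau_{k_*-1}},
\qquad\text{so}\quad\tau_{k_*-1}\to\infty. \tag{4.5}
$$

The maximal term therefore comes at the end of a long gap.

### 4.3 Proof of Theorem 1(b)

Take $\chi\in C_c^\infty(-r,r)$. For a continuous function $X$ on the arc, define

$$
\mathcal T(X)=\frac{z_0^{-m}}{i\sqrt{4\pi\eta}}\int_{-ir}^{ir}\!\int\chi(t)e^{-imt}X(z_0e^{w+it})\,e^{(w-\epsilon)^2/4\eta}\,dt\,dw .
$$

If $a$ is holomorphic on $K$, then $\mathcal T(z^na)=\mathcal J_n(\xi)$, where

$$
\xi(w)=\int\chi(t)\,(z_0e^{it})^{n-m}a(z_0e^{w+it})\,dt. \tag{4.6}
$$

Two integrations by parts, Cauchy's estimates and Lemma 3 give

$$
|\mathcal T(z^na)|\le C\,\frac{(W(n)+1)\,\|a\|_K}{(1+|n-m|)^2}. \tag{4.7}
$$

Apply $\mathcal T$ to (4.2) term by term. By (4.3) and (4.7), the right side is at most

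$$
C\sum_n\mu_n(1+|n-m|)^{-2}+Cm^{-2},
$$

which tends to $0$ as $\epsilon\to0$.

For the left side, define for $n\ge0$ and $j\in\mathbb Z$

$$
a_{n,j}(z)=\begin{cases}\langle U_n(z),g_k(z)\rangle/b_{k_*}&\text{if }m+j=\nu_k\text{ for some }k,\\0&\text{otherwise.}\end{cases}
$$

The left side is then $\sum_{n,j}b_{k_*}\mathcal T(z^{m+n+j}a_{n,j})$. By (3.2), (4.3), (4.7) and admissibility, the $(n,j)$ term is at most $C\mu_n(1+|n+j|)^{-2}$. This bound is summable and independent of $\epsilon$, so we may pass to the limit term by term.

For fixed $j<0$, (4.5) shows that $a_{n,j}=0$ once $\epsilon$ is small. For $j\ge0$ we use $b_k/b_{k_*}\le\vartheta^{k-k_*}$. On every compact $K'\subset\mathbb S$, it gives

$$
\sum_{n,j\ge0}\|a_{n,j}\|_{K'}\le C_{K'} \tag{4.8}
$$

uniformly in $\epsilon$. By Montel's theorem there is a sequence $\epsilon\to0$, independent of $\chi$, along which every $a_{n,j}$ converges locally uniformly on $\mathbb S$. The limits $a^\infty_{n,j}$ also satisfy (4.8). Hence

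$$
V(z)=\sum_{n,j\ge0}z^{n+j}a^\infty_{n,j}(z)
$$

is holomorphic in the unit disc and continuous on its closure away from $1$.

By Lemma 3, (4.4) and (4.6), the limit of our identity is

$$
2\int\chi(t)\,V(z_0e^{it})\,dt=0 .
$$

Since $\chi$ is arbitrary, $V$ vanishes on an arc. By reflection, $V$ vanishes identically. But Lemma 2 gives

$$
V(0)=a_{0,0}^\infty(0)=\lim\frac{\langle\delta_1,g_{k_*}(0)\rangle}{b_{k_*}}\ge\frac1C>0 .
$$

This contradiction proves Theorem 1(b). ∎

## 5. The Pomeau–Manneville family

We take the values of (1.1) in $(0,1]$, so that (H1)–(H3) hold with $N=\lceil c\rceil$. Typical parameters of uniformly expanding families are usually studied through distortion estimates [22]. Here convexity in the parameter is enough.

Fix $N$ and let $c\in(N-1,N]$. Put

$$
x_n=f_c^n(1),\qquad\tilde x_n=x_n+cx_n^{1+s},\qquad\omega_n=\lceil\tilde x_n\rceil-1 .
$$

Then $x_{n+1}=\tilde x_n-\omega_n$, and the $n_k$ are the positions of the nonzero digits $\omega_n$. A *cylinder of level $n$* is a maximal set of parameters with common digits $\omega_0,\dots,\omega_{n-1}$. Let $\mathcal G_n$ be the $\sigma$-algebra these cylinders generate, and let $\mathbb P$ be normalized Lebesgue measure.

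**Lemma 4.** *A cylinder $J$ of level $n\ge1$ is an interval $(c_-,c_+]$. On it, $x_n$ and $\tilde x_n$ are strictly increasing convex functions of $c$ that tend to $0$ at $c_-$. For $0<\delta\le1$,*

$$
\mathbb P(x_n\le\delta\mid J)\ge\delta,\qquad\mathbb P(\omega_n\ne0,\ x_{n+1}\le\delta\mid J)\le N\delta .
$$

*Proof.* We have $x_1=c-N+1$. If $x_n$ has the stated properties, so does $\tilde x_n$, since products of nonnegative increasing convex functions are convex. The next cylinders are the nonempty sets $\{i<\tilde x_n\le i+1\}$, on which $x_{n+1}=\tilde x_n-i$. This completes the induction.

Convexity gives $x_n\le(c-c_-)/|J|$, which proves the first inequality. The inverse function of $\tilde x_n$ is concave. So for $1\le i\le N$, the set $\{i<\tilde x_n\le i+\delta\}$ has measure at most $\delta|J|/i$. Summing over $i$ proves the second inequality. ∎

Every $c>0$ lies in a cylinder $J_*$ with positive left endpoint. This is because $c$ has infinitely many nonzero digits, while a cylinder with left endpoint $0$ has digits $1,0,\dots,0$. There are countably many cylinders, so we may work on one such $J_*$, of level $n_*$, and take $n\ge n_*$.

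Since $q_m$ decreases with $c$, we have $q_m\asymp m^{-\beta}$ uniformly on $J_*$. The digit $\omega_n$ is followed by at least $m$ zeros exactly when $x_{n+1}\le q_m$.

*The case $s\ge1$.* Apply Lemma 4 at the stopping time $n_k+1$. For every positive integer $a$ and all large $k$,

$$
\mathbb P(\tau_k>ak\mid\mathcal G_{n_k+1})\ge(ak)^{-\beta}/C .
$$

These lower bounds have divergent sum, and the $k$th event belongs to $\mathcal G_{n_{k+1}+1}$. By Lévy's conditional Borel–Cantelli lemma, almost surely $\tau_k>ak$ infinitely often, for every $a$. Then $\lambda=0$ by (2.6).

*The case $s<1$.* Let $L_n$ be the length of the run of zeros following $\omega_n$ if $\omega_n\ne0$, and let $L_n=0$ otherwise. Lemma 4 gives $\mathbb P(L_n\ge m\mid\mathcal G_n)\le Cm^{-\beta}$. Hence

$$
\mathbb E\big[L_n\mathbf 1_{L_n>m}\mid\mathcal G_n\big]\le C_0m^{1-\beta}. \tag{5.1}
$$

Fix an integer $m_0$ with $C_0m_0^{1-\beta}<1/4$. Let $M$ run through the powers of $2$, and put $m=\lceil M^{1/4}\rceil$. The sums below are over $n_*\le n<M$.

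By (5.1), $M^{-1}\sum L_n\mathbf 1_{L_n>m}$ has expectation $O(M^{(1-\beta)/4})$. This is summable over $M$, so these averages tend to $0$ almost surely.

The variables $X_n=L_n\mathbf 1_{m_0<L_n\le m}$ are bounded by $m$ and are $\mathcal G_{n+m+2}$-measurable. Hence the differences $X_n-\mathbb E[X_n\mid\mathcal G_n]$ are orthogonal when their indices differ by at least $m+2$. Their average has variance $O(m^3/M)=O(M^{-1/4})$, so it also tends to $0$ almost surely.

Together with (5.1), this shows that almost surely $\sum L_n\mathbf 1_{L_n>m_0}\le M/2$ for all large $M$. Counting digits, we get

$$
M\le O(1)+M/2+(m_0+1)\,\#\{k:n_k<M\}.
$$

Thus the nonzero digits have positive lower frequency, and $\lambda>0$ by (2.6).

*Residual parameters.* On a cylinder, $\partial_cx_{n+1}\ge f_c'(x_n)\,\partial_cx_n$ and $\partial_cx_1=1$. Infinitely many digits are nonzero, so these derivatives increase to infinity. As $x_n\le1$, no nondegenerate interval of parameters shares a whole digit sequence. Hence every open interval contains a cylinder.

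By Lemma 4, every cylinder contains the subcylinder obtained by appending any prescribed number of zeros. So for each $a$, the set of $c$ with $n_k>ak$ for some $k\ge1$ contains a dense open set. Intersecting over integers $a$ and using (2.6) completes the proof of Theorem 2. ∎

## 6. Summary and conclusions

For a map with one pruned branch, the orbit of the endpoint decides whether the zeta function continues beyond the unit circle. If its lower Lyapunov exponent is positive, the branch cut of [2, 3] persists in a disc of radius greater than $1$. If the exponent vanishes, the whole circle is singular. No resummation based on a local form $A(z)+B(z)(1-z)^{1/s}$ with analytic $A$ and $B$ can then be exact.

For typical Pomeau–Manneville maps, the change occurs at $s=1$, where the absolutely continuous invariant measure becomes infinite. The leading power laws and the factor $1/s$ are unaffected.

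Two questions are not settled here. We have not determined the maximal domain of continuation when $\lambda>0$. For complete maps it contains the whole slit plane [3], so the radius $e^\lambda$ is not always optimal. We have also not treated decreasing branches or several incomplete branches, where contributions from different endpoint orbits can cancel.
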